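\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\1{{\mathbf 1}}
\def\e{{\mathrm e}}
\def\hX{\widehat X}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\var}{var}

\title{High-resolution distortion of fixed-rate predictive quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest distortion of differential pulse code modulation (DPCM) as the number of quantizer levels tends to infinity. For every stable linear predictor and every stationary source with conditional densities and a moment of order greater than two, it is given by the Panter--Dite formula for the prediction residual. This settles a problem recorded by Gray and Neuhoff (1998). For predictors of order at most two, nearest-neighbor quantizers attain the formula. From order three on they need not: we exhibit Gaussian AR(3) sources for which matched DPCM has large distortion with every monotone quantizer, however many levels it has.
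\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation and description of the coding scheme}\label{S1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We study the mean squared error of DPCM, the basic method for the digital coding of correlated signals; see e.g.\ Chapter~6 in Jayant and Noll (1984) or Chapter~7 in Gersho and Gray (1992). An \emph{$N$-level quantizer} is a Borel map $Q\colon\R\to\R$ with at most $N$ values, its levels. We call $Q$ \emph{monotone} if it is non-decreasing. This covers the quantizers in common use, and in particular every nearest-neighbor quantizer, which maps a point to a closest level. Given a strictly stationary source $(X_t)_{t\in\Z}$ and real coefficients $a_1,\dots,a_p$, DPCM produces the reconstruction
\begin{equation}\label{loop}
\hX_t=\sum_{k=1}^p a_k\hX_{t-k}+U_t,\qquad U_t=Q(W_t),\qquad W_t=X_t-\sum_{k=1}^p a_k\hX_{t-k},\qquad t\ge1,
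\end{equation}
where $\hX_t=U_t=0$ for $t\le0$. Only $U_t$ is transmitted, so the rate is fixed at $\log_2N$ bits per sample. Let $e_t=X_t-\hX_t$ be the error and $Z_t=X_t-\sum_ka_kX_{t-k}$ the prediction residual of the source. Then
\begin{equation}\label{error}
e_t=W_t-Q(W_t),\qquad W_t=Z_t+S_t,\qquad S_t=\sum_{k=1}^pa_ke_{t-k},\qquad t\ge1.
\end{equation}
We measure the long-run distortion by
\[
D^-(Q)=\liminf_{n\to\infty}\frac1n\sum_{t=1}^nEe_t^2\qquad\text{and}\qquad D^+(Q)=\limsup_{t\to\infty}Ee_t^2 .
\]
Clearly $D^-\le D^+$, and a statement about $D^\pm$ refers to both.

Without feedback the theory is complete. Suppose that $Z_0$ has a density $f$ and a finite moment of order greater than two, and put $d(Q)=E(Z_0-Q(Z_0))^2$. Then, with the infimum taken over all $N$-level quantizers,
\begin{equation}\label{PD}
\lim_{N\to\infty}N^2\inf_Qd(Q)=J(f):=\frac1{12}\Big(\int f^{1/3}\Big)^3<\infty .
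\end{equation}
This is the formula of Panter and Dite (1951); for proofs see Bucklew and Wise (1982) or Theorem~6.2 in Graf and Luschgy (2000). The constant $J(f)$ is the minimum of Bennett's (1948) integral $\frac1{12}\int f/\lambda^2$, in which the probability density $\lambda$ describes the placement of the levels.

The customary analysis of DPCM, which goes back to McDonald (1966) and O'Neal (1966), neglects $S_t$ in \eqref{error} and concludes that the best distortion is about $J(f)/N^2$. The argument is circular, since $S_t$ is small only if the previous errors are small. Gray and Neuhoff (1998) pointed out that the application of Bennett's integral and of the Panter--Dite formula to the prediction error had not been justified rigorously. We know of no later justification.

The difficulty is overload. A quantizer with finitely many levels is bounded, and an unbounded source will sooner or later exceed its range. The resulting error is fed back and may cause further overload. Existing results do not control this effect as $N\to\infty$. For a fixed quantizer, Gersho (1972) and Kieffer (1982) proved stochastic stability, and Naraghi-Pour and Neuhoff (1990) justified a numerical method for computing the distortion. The high-resolution results of Farvardin and Modestino (1985) and Linder and Zamir (2006) concern entropy coding, where the number of levels is unrestricted. Zamir, Kochman and Erez (2008) analyzed the loop with additive noise in place of the quantizer. Ordentlich and Erez (2015) treated dithered fixed-rate quantizers in the closely related sigma-delta loop, on a finite block and given that no overload occurs. Schemes that rescale the quantizer after an overload, as in Nair and Evans (2004), are not of the form \eqref{loop}.

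We show in Section~\ref{S2} that the customary formula is the true optimum of \eqref{loop}, and that monotone quantizers always reach it if $p\le2$ but can fail completely if $p=3$. Gaussian sources and Lloyd--Max quantizers are the subject of Section~\ref{S3}. The proofs occupy Sections~\ref{S4}, \ref{S5} and~\ref{S6}, and Section~\ref{S7} supplies three technical lemmas.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The distortion at high resolution}\label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\F_t=\sigma(X_s\colon s\le t)$. We make the following assumptions.
\begin{itemize}
\item[(A1)] $E|X_0|^{2+\delta}<\infty$ for some $\delta>0$.
\item[(A2)] The conditional law of $X_0$ given $\F_{-1}$ is almost surely absolutely continuous.
\item[(A3)] $A(z)=1-\sum_{k=1}^pa_kz^k$ has no zeros in $\{|z|\le1\}$.
\end{itemize}
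No mixing or ergodicity is required, and the predictor need not be matched to the source. Condition (A3) says that the decoder is stable. We write
\[
1/A(z)=\sum_{j\ge0}h_jz^j,\qquad H=\sum_{j\ge0}|h_j|,\qquad \alpha=1+\sum_{k=1}^p|a_k|,
\]
so that $\hX_t=\sum_{j\ge0}h_jU_{t-j}$.

By (A2), $Z_t$ has a conditional density $f_t$ given $\F_{t-1}$, and hence a marginal density $f$. Translation is continuous in $L^1$, so dominated convergence gives
\[
\omega(\Delta):=E\Big[\sup_{|s|\le\Delta}\frac12\int|f_0(z-s)-f_0(z)|\,dz\Big]\longrightarrow0\qquad\text{as }\Delta\to0 .
\]
Since $S_t$ is $\F_{t-1}$-measurable, the feedback only shifts the conditional density. A small $S_t$ therefore makes the laws of $W_t$ and $Z_t$ close in total variation, and this comparison is unaffected by the fineness of the quantizer. What remains is to ensure that the loop recovers from overload.

We begin with the classical companding quantizers. A continuous probability density $\lambda$ is called \emph{admissible} if
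\[
\inf_{w\in\R}\,(1+|w|)^\kappa\lambda(w)>0\qquad\text{for some }\kappa\in(1,1+\delta/2).
\]
We fix $\chi$ with $2/\delta<\chi<1/(\kappa-1)$ and put $L=L_N=N^\chi$. Take the quantiles of $\lambda$ of orders $(i-1/2)/N$, $i=1,\dots,N$, and move those outside $[-L,L]$ to the nearer endpoint. Let $q_N$ be a nearest-neighbor quantizer with these levels.

Next we change $q_N$ for large inputs, keeping its levels. Put $\varepsilon=1/(8\alpha H)$, choose $\Delta_N>0$ with $\omega(\Delta_N)\le N^{-3}L^{-2}$, and define
\begin{equation}\label{qstar}
q_N^*(w)=\begin{cases}q_N(0)&\text{if }|w|>\varepsilon L\text{ and }\lfloor w/\Delta_N\rfloor\text{ is odd},\\ q_N(w)&\text{otherwise.}\end{cases}
\end{equation}
This is a deterministic quantizer without memory. In the loop, however, the parities of $\lfloor W_t/\Delta_N\rfloor$ can be coupled with fair coin tosses. A run of odd values lets the decoder relax, and $p$ subsequent even values bring it back to the source.

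\begin{thm}\label{T1}
Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[(i)] Every sequence of $N$-level quantizers $Q_N$ satisfies $\liminf_{N\to\infty}N^2D^-(Q_N)\ge J(f)$.
\item[(ii)] For every admissible $\lambda$, we have $\lim_{N\to\infty}N^2D^\pm(q_N^*)=\frac1{12}\int f/\lambda^2$.
\item[(iii)] With the infimum taken over all $N$-level quantizers,
\begin{equation}\label{main}
\lim_{N\to\infty}N^2\inf_QD^\pm(Q)=\frac1{12}\Big(\int f^{1/3}\Big)^3 .
\end{equation}
\end{itemize}
\end{thm}

The modification \eqref{qstar} is unnecessary under the following condition.
\begin{itemize}
\item[(A4)] There is a Laurent polynomial $\Pi(z)=1-\sum_{j\ne0}m_jz^j$ with real coefficients such that $\sum_j|m_j|\le1$ and $\re\big(\Pi(z)/A(z)\big)>0$ for $|z|=1$.
\end{itemize}
This is a multiplier condition from the theory of absolute stability; see O'Shea and Younis (1967) and Zames and Falb (1968).

\begin{thm}\label{T2}
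Assume {\rm(A1)--(A4)}. Then $N^2D^\pm(q_N)\to\frac1{12}\int f/\lambda^2$ for every admissible $\lambda$, and \eqref{main} remains true if the infimum is restricted to nearest-neighbor quantizers. If $p\le2$, then {\rm(A4)} follows from {\rm(A3)}.
\end{thm}

The bound on the order is sharp, even for Gaussian autoregressions with their own optimal predictors.

\begin{thm}\label{T3}
For $0<\rho<1$ let
\begin{equation}\label{example}
A(z)=\big(1-\tfrac85\rho z+\rho^2z^2\big)\big(1-\tfrac34z\big),
\end{equation}
and let $(X_t)$ be the stationary autoregressive process whose residuals $Z_t$ are independent and standard normal. For every $K<\infty$ there is $\rho_0<1$ such that, if $\rho_0\le\rho<1$,
\[
D^-(Q)\ge K\qquad\text{for every monotone quantizer $Q$ with any finite number of levels.}
\]
\end{thm}

\begin{rem}
The sources in Theorem~\ref{T3} satisfy (A1)--(A3). Their optimal distortion is therefore asymptotic to $(\sqrt3\pi/2)N^{-2}$, while that of uniform, companding and Lloyd--Max quantizers does not even tend to zero. The cause is an overload oscillation which may be very hard to start but is still harder to stop. Note that the time horizon tends to infinity before $N$ does. The oscillation need not be visible in a simulation of moderate length.
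\end{rem}

\begin{rem}
A similar change between orders two and three is known for deterministic systems with saturation; see Ebert, Mazo and Taylor (1969) and Mitra (1978) for digital filters, and Fuller (1969) for chains of integrators. Periodic and chaotic motion of the DPCM encoder under constant input was studied by Taralova and Fournier-Prunaret (2002). The existence of an oscillation does not by itself give Theorem~\ref{T3}. We have to compare the probabilities of entering and leaving it, uniformly over all monotone quantizers. We do not claim that (A4) is necessary for the conclusion of Theorem~\ref{T2}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application to Gaussian sources}\label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(X_t)$ be a centered stationary Gaussian process with a spectral density and with innovation variance $\sigma_\infty^2=\var(X_0\mid\F_{-1})>0$. Long memory is allowed. Then (A1) and (A2) hold, and $J(f)=(\sqrt3\pi/2)\var(Z_0)$.

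The textbook design inserts into the loop the Lloyd--Max quantizer of $Z_0$, i.e.\ the nearest-neighbor quantizer that minimizes $d(Q)$. Its range is only of order $\sqrt{\ln N}$, so it overloads far more often than $q_N$. Nevertheless it is asymptotically optimal under (A4).

\begin{prop}\label{P1}
Let $(X_t)$ be as above, and assume {\rm(A3)} and {\rm(A4)}. Then the $N$-level Lloyd--Max quantizers $Q_N$ of $Z_0$ satisfy
\[
\lim_{N\to\infty}N^2D^\pm(Q_N)=\frac{\sqrt3\,\pi}2\,\var(Z_0).
\]
\end{prop}

Thus, for every stable predictor of order one or two, this design improves on direct quantization of the source by exactly the prediction gain $\var(X_0)/\var(Z_0)$ in the limit $N\to\infty$.

\begin{rem}
If the predictor is optimized as well, no fixed-rate code without delay is asymptotically better than DPCM for these sources. In any such code, $\hX_t$ is one of $N$ values determined by $\F_{t-1}$. Conditioning on $\F_{t-1}$ and using \eqref{PD} gives $N^2Ee_t^2\ge(\sqrt3\pi/2)\sigma_\infty^2-o(1)$, uniformly in $t$. On the other hand, the best linear predictors of order $p$ satisfy (A3), and their error variances decrease to $\sigma_\infty^2$. By Theorem~\ref{T1}, DPCM attains the lower bound if the order grows slowly enough with $N$.
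\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We assume (A1)--(A3) throughout this section, and $C$ denotes constants that do not depend on $N$ or $t$. Two lemmas compare the loop with simpler random objects, and two more deal with recovery from overload.

The first lemma uses a step-by-step maximal coupling (Lindvall, 1992), controlled by the continuity of a conditional law in a parameter that depends on the past. For this technique in time series see Doukhan and Neumann (2019) and Leucht and Neumann (2023).

\begin{lem}\label{Lcouple}
The following holds for every quantizer and every $\Delta>0$.
\begin{itemize}
\item[(i)] If $g\colon\R\to[0,1]$ is measurable, then $|Eg(W_t)-Eg(Z_0)|\le\omega(\Delta)+ES_t^2/\Delta^2$ for $t\ge1$.
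\item[(ii)] Let $I_t=\1(\lfloor W_t/\Delta\rfloor\text{ is odd})$. On an extension of the probability space there are independent Bernoulli$(1/2)$ variables $I_t'$ with $P(I_t\ne I_t')\le\omega(\Delta)$ for $t\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Given $\F_{t-1}$, the variables $Z_t$ and $W_t$ have the densities $f_t$ and $f_t(\cdot-S_t)$. We obtain (i) by distinguishing the cases $|S_t|\le\Delta$ and $|S_t|>\Delta$.

For (ii) let $\pi_t=P(I_t=1\mid\F_{t-1})$. A shift by $\Delta$ maps $\{w\colon\lfloor w/\Delta\rfloor\text{ is odd}\}$ onto its complement. Hence
\[
|2\pi_t-1|\le\frac12\int|f_t(z-\Delta)-f_t(z)|\,dz ,
\]
whatever the value of $S_t$. We construct $I_t'$ from $I_t$ with the help of independent auxiliary randomness. If $\pi_t\ge1/2$, a one is turned into a zero with probability $(\pi_t-1/2)/\pi_t$. If $\pi_t<1/2$, we proceed symmetrically. Then $I_t'$ is Bernoulli$(1/2)$ given $\F_{t-1}$ and $I_1',\dots,I_{t-1}'$, and $P(I_t\ne I_t')=E|\pi_t-1/2|\le\omega(\Delta)$.
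\end{proof}

\begin{lem}\label{Ltransfer}
Let $(Q_N)$ be a sequence of quantizers, and let $V_0,V_1,\dots$ be identically distributed integrable variables that do not depend on $N$. Suppose that, for large $N$ and all $t\ge t_N$,
\[
N^2e_t^2\le V_t+R_{N,t}\qquad\text{and}\qquad N^2(Z_0-Q_N(Z_0))^2\le V_0+R_N,
\]
with non-negative remainders such that $\sup_{t\ge t_N}ER_{N,t}+ER_N\to0$. Then $N^2\big(D^\pm(Q_N)-d(Q_N)\big)\to0$.
\end{lem}

\begin{proof}
We have $ES_t^2\le\alpha^2\sum_{k=1}^pEe_{t-k}^2\le CN^{-2}$ for $t\ge t_N+p$. Let $R>0$, and apply Lemma~\ref{Lcouple}(i) to $g(w)=\min\{N^2(w-Q_N(w))^2/R,1\}$. Uniformly in these $t$, we get
\[
N^2\big|Ee_t^2-d(Q_N)\big|\le2E(V_0-R)^++R\big(\omega(\Delta)+CN^{-2}\Delta^{-2}\big)+o(1).
\]
Now let $N\to\infty$, then $\Delta\to0$, and then $R\to\infty$.
\end{proof}

We say that the loop is \emph{$r$-close} at time $t$ if $|e_s|\le r$ for $t-p<s\le t$. By Lemma~\ref{Lcompand}(i) we have, for large $N$,
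\begin{equation}\label{envelope}
|w-q_N(w)|\le CN^{-1}(1+|w|)^\kappa\le\eta_N(1+|w|)\qquad\text{for }|w|\le L,
\end{equation}
where $\eta_N=CN^{-1}(1+L)^{\kappa-1}\to0$.

\begin{lem}\label{Lrec1}
Let $Q=q_N^*$, $\Delta=\Delta_N$ and $r=\varepsilon L/(2\alpha)$. There is an integer $k$, depending only on $A$, such that the following holds for large $N$ and all $t\ge k$. If $I_s=1$ for $t-k<s\le t$, if $I_s=0$ for $t<s\le t+p$, and if $|X_s|\le r$ for $t-p<s\le t+p$, then the loop is $r$-close at time $t+p$.
\end{lem}

\begin{proof}
Choose $k\ge p$ with $\sum_{j>k-p}|h_j|\le\varepsilon$. We always have $|U_s|\le L$. If $I_s=1$, then \eqref{qstar} and \eqref{envelope} give $|U_s|\le2\varepsilon L$. For $t-p<s\le t$ it follows that
\[
|e_s|\le|X_s|+2\varepsilon HL+\varepsilon L\le4\varepsilon HL=L/(2\alpha).
\]
Since $|Z_{t+1}|\le\alpha r\le L/2$, we get $|W_{t+1}|\le L$. As $I_{t+1}=0$, the output is $q_N(W_{t+1})$, and so $|e_{t+1}|\le2\eta_NL\le r$. Because $r\le L/(2\alpha)$, this step can be repeated at the times $t+2,\dots,t+p$.
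\end{proof}

Let $\sat_L(w)=\max\{-L,\min\{w,L\}\}$. The next lemma adapts the multiplier argument of Zames and Falb (1968) to a finite time window.

\begin{lem}\label{Lrec2}
Assume {\rm(A4)}. There are $\mu_0\in(0,1]$ and an integer $k$, depending only on $A$ and $\Pi$, with the following property. Let $0<\mu\le\mu_0$ and $L>0$. If $\sup_w|Q(w)-\sat_L(w)|\le\mu L$, and if $|X_s|\le\mu L$ on a block $\mathcal J$ of $k$ consecutive positive integers, then the loop is $\mu L$-close at some time in $\mathcal J$.
\end{lem}

\begin{proof}
By scaling we may take $L=1$. Put $v_s=\sat_1(W_s)$ for $s\in\mathcal J$ and $v_s=0$ otherwise, and let
\[
z_s=v_s-\sum_{j\ne0}m_jv_{s+j}\quad(s\in\Z),\qquad y_s=W_s-v_s\quad(s\in\mathcal J).
\]
Then $|z_s|\le2$. If $y_s\ne0$, then $v_s$ is the sign of $y_s$. Hence $y_sz_s\ge0$ on $\mathcal J$.

By \eqref{loop}, $y_s=X_s+(U_s-v_s)-\sum_jh_jU_{s-j}$. Moreover, $|U_s-v_s|\le\mu$ on $\mathcal J$, and $|U_s|\le2$ for all $s$. Therefore $y_s=-(h*v)_s+r_s$ with
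\[
\sum_{s\in\mathcal J}|r_s|\le(H+2)\mu k+2\sum_jj|h_j| .
\]
Outside $\mathcal J$ only a bounded number of the $z_s$ are non-zero, and $|(h*v)_s|\le H$. Altogether,
\[
\sum_{s\in\Z}(h*v)_s\,z_s\le C(\mu k+1),
\]
where $C$ depends only on $A$ and $\Pi$. By Parseval's identity the left-hand side equals
\[
\frac1{2\pi}\int_0^{2\pi}\Big|\sum_sv_s\e^{isu}\Big|^2\re\frac{\Pi(\e^{iu})}{A(\e^{iu})}\,du\;\ge\;\Big(\min_{|z|=1}\re\frac{\Pi(z)}{A(z)}\Big)\sum_sv_s^2 .
\]
So at most $C'(\mu k+1)$ indices $s\in\mathcal J$ satisfy $|W_s|\ge1$. For small $\mu_0$ and large $k$ this number is less than $\lfloor k/p\rfloor$. Then $|W_s|<1$ at $p$ consecutive times in $\mathcal J$, and $|e_s|\le\mu$ at these times.
\end{proof}

With these lemmas both theorems can be proved together.

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
\emph{Lower bound.} Passing to a subsequence, we may suppose that $N^2D^-(Q_N)$ has a finite limit. Let $g_N(w)=\min\{N^2(w-Q_N(w))^2,R^2\}$. We average the estimate of Lemma~\ref{Lcouple}(i) over $t\le n$, along a sequence of $n$ that realizes $D^-(Q_N)$. This gives
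\begin{equation}\label{lower}
N^2D^-(Q_N)\ge Eg_N(Z_0)-R^2\big(\omega(\Delta)+p\alpha^2D^-(Q_N)/\Delta^2\big).
\end{equation}
Fix $b>0$. By adding at most $bN/R+2$ levels to those of $Q_N$, we can bring every point of $[-b,b]$ within $R/N$ of a level. On $[-b,b]$ the squared distance to the enlarged set is at most $g_N/N^2$. By homogeneity, \eqref{PD} applies to $f\1_{[-b,b]}$, and so
\[
\liminf_{N\to\infty}Eg_N(Z_0)\ge(1+b/R)^{-2}J(f\1_{[-b,b]}).
\]
In \eqref{lower} we let $N\to\infty$, $\Delta\to0$, $R\to\infty$ and $b\to\infty$, in this order. This proves Theorem~\ref{T1}(i).

\emph{Bennett's integral.} Let either $Q_N=q_N^*$, or $Q_N=q_N$ with (A4) in force. In view of Lemma~\ref{Lcompand}(ii), it suffices to check the hypotheses of Lemma~\ref{Ltransfer}. Put $r=\varepsilon L/(2\alpha)$, and fix $0<\mu\le\varepsilon/(2\alpha)$, with $\mu\le\mu_0$ in the second case. Let $m=\lceil(\ln N)^2\rceil$ and $t>2m+p$, and define
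\begin{gather*}
X^*=\max\{|X_s|\colon t-2m-p\le s\le t\},\\
G=\{X^*\le\mu L\}\cap\{\text{the loop is $r$-close at some time in }(t-2m,t-m]\}.
\end{gather*}

We claim that, uniformly in $t$,
\begin{equation}\label{fail}
P\big(G^c\cap\{X^*\le\mu L\}\big)=o(N^{-2}L^{-2}).
\end{equation}
For $q_N$ this event is empty for large $N$ by Lemma~\ref{Lrec2}, since $\sup|q_N-\sat_L|\le2\eta_NL$. For $q_N^*$ we place $\lfloor m/(k+p)\rfloor$ disjoint blocks of length $k+p$ in $(t-2m,t-m]$. On the event in \eqref{fail}, none of them shows the pattern of Lemma~\ref{Lrec1}. By Lemma~\ref{Lcouple}(ii) this has probability at most
\[
(1-2^{-k-p})^{\lfloor m/(k+p)\rfloor}+m\,\omega(\Delta_N),
\]
which proves \eqref{fail}.

Since $|e_t|\le X^*+HL$ and $\chi\delta>2$, we obtain
\[
E[e_t^2\1_{G^c}]\le C\,E\big[(X^*)^2\1(X^*>\mu L)\big]+o(N^{-2})\le CmL^{-\delta}+o(N^{-2})=o(N^{-2}).
\]

Now suppose that $G$ occurs. If the loop is $r$-close at time $s-1$, where $t-2m<s\le t$, then $|W_s|\le\alpha\mu L+\alpha r\le\varepsilon L$. Hence $U_s=q_N(W_s)$ and $|e_s|\le2\eta_NL\le r$, so the loop stays $r$-close up to time $t$. Put $y_s=1+|W_s|$ and $s_0=t-m+p$, and let $N$ be so large that $\alpha\eta_N\le2^{-p}$. Then $y_s\le2L$ for $t-m<s\le t$, and \eqref{envelope} gives
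\[
y_s\le1+|Z_s|+2^{-p}\max_{1\le j\le p}y_{s-j}\qquad\text{for }s_0<s\le t .
\]
The stationary sequence $Y_s=\sum_{j\ge0}2^{-j}(1+|Z_{s-j}|)$ satisfies the reverse inequality. By induction, $y_s\le Y_s+2L\,2^{s_0-s}$ for $t-m<s\le t$. In particular $y_t\le2Y_t$ for large $N$. Using \eqref{envelope} again, we find
\[
N^2e_t^2\1_G\le CY_t^{2\kappa}=:V_t ,
\]
and $V_t$ is integrable because $2\kappa<2+\delta$. Finally,
\[
N^2(Z_0-Q_N(Z_0))^2\le V_0+CN^2Z_0^2\1(|Z_0|>\varepsilon L),
\]
and the last term has expectation $O(N^2L^{-\delta})=o(1)$. Thus Lemma~\ref{Ltransfer} applies. This proves Theorem~\ref{T1}(ii) and the first assertion of Theorem~\ref{T2}. Together with the lower bound and Lemma~\ref{Lcompand}(iii), it also gives both versions of \eqref{main}.

\emph{Orders one and two.} Let $p\le2$, with $a_2=0$ if $p=1$. By (A3), $|a_2|<1$ and $A(\pm1)>0$. Take $\Pi(z)=1-(1-u)z^2$ with $0<u<1$. For $|z|=1$,
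\[
\re\big(\Pi(z)\overline{A(z)}\big)=(1-u)(1+a_2)(1-\re z^2)+u\re A(z).
\]
The first term is non-negative and vanishes only at $z=\pm1$. The second is positive near these two points. So the sum is positive on the whole circle for small $u$, which is (A4).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T3}}\label{S5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first separate the oscillating part of the error. Let $\theta=\arccos(4/5)$, $\nu=\rho\e^{i\theta}$ and $b=3/4$, so that $A(z)=(1-\nu z)(1-\bar\nu z)(1-bz)$. The ratio $\theta/\pi$ is irrational, because $2\cos\theta=8/5$ is not an algebraic integer. We have
\[
\frac1{A(z)}=\frac{c/2}{1-\nu z}+\frac{\bar c/2}{1-\bar\nu z}+\frac{c'}{1-bz},\qquad c=\frac2{(1-\e^{-2i\theta})(1-b/\nu)},\quad c'=\frac1{|1-\nu/b|^2},
\]
and $\re c+c'=1$. At $\rho=1$ we get $c'=45/29$, and the corresponding value $c_1$ of $c$ satisfies
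\[
\re c_1=-16/29<0,\qquad 2<|c_1|<3 .
\]
The negative real part is what makes a saturated quantizer amplify the oscillation. From now on $\rho$ is so close to one that $2\le|c|\le3$, $c'\le2$ and $|1-\nu|\ge1/2$. In particular $|\sum_{j=0}^{m-1}\nu^j|\le4$ for all $m$.

With the backshift operator $B$, define
\[
\zeta_t=c(1-\bar\nu B)(1-bB)e_t,\qquad\xi_t=c'(1-\nu B)(1-\bar\nu B)e_t .
\]
Then $e_t=\re\zeta_t+\xi_t$. Since $A(B)e_t=Z_t-U_t$ and $W_t=e_t+U_t$ for $t\ge1$,
\begin{equation}\label{modes}
\begin{gathered}
\zeta_t=\nu\zeta_{t-1}+c(Z_t-U_t),\qquad\xi_t=b\xi_{t-1}+c'(Z_t-U_t),\\
W_t=Z_t+\re(\nu\zeta_{t-1})+b\xi_{t-1}.
\end{gathered}
\end{equation}
Hence $x_t=(\zeta_t,\xi_t)$, $t\ge0$, is a homogeneous Markov chain. We write $|x|=\max\{|\zeta|,|\xi|\}$, and $P_x$, $E_x$ refer to the chain started at $x$.

Let $Q$ be a monotone quantizer with $D^-(Q)<K$. We will reach a contradiction when $\rho$ exceeds a bound that depends only on $K$. Since $|x_t|^2$ is at most an absolute constant times $e_t^2+e_{t-1}^2+e_{t-2}^2$, there is $R=R(K)\ge1$ with
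\begin{equation}\label{contra}
\liminf_{m\to\infty}\frac1m\sum_{t=1}^mE|x_t|^2<R^2/2 .
\end{equation}
Put $M(s)=Q(s)-Q(-s)$ for $s>0$. This function is bounded and non-decreasing, and $|Q(w)-Q(0)|\le M(s)$ for $|w|\le s$.

\begin{lem}\label{Lnondeg}
There is $\Lambda=\Lambda(K)\ge1$ such that $|Q(0)|\le\Lambda$ and $M(\Lambda)\ge1/\Lambda$, provided that $\rho$ is close enough to one in terms of $K$.
\end{lem}

\begin{proof}
Here $C_K$ denotes constants depending only on $K$. For every $m\ge1$, averaging over $t$ and using \eqref{contra} yields a time $t$ with
\[
E|x_t|^2+E|x_{t+1}|^2+E|x_{t+m}|^2+\frac1m\sum_{j=0}^{m-1}E|x_{t+j}|^2\le2R^2 .
\]
Then $P(|x_t|\le2R)\ge1/2$. By \eqref{modes}, $P(0\le W_{t+1}\le1)$ has a positive lower bound depending only on $K$. On this event $e_{t+1}\le1-Q(0)$, whereas $Ee_{t+1}^2\le8R^2$. Hence $Q(0)\le C_K$, and in the same way $Q(0)\ge-C_K$.

Next, \eqref{modes} gives
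\begin{equation}\label{sumZ}
c\sum_{j=1}^m\nu^{m-j}Z_{t+j}=\zeta_{t+m}-\nu^m\zeta_t+c\sum_{j=1}^m\nu^{m-j}U_{t+j}.
\end{equation}
By Chebyshev's inequality there is $s=s(K,m)$ such that, with probability at least $1/2$, we have $|x_t|,|x_{t+m}|\le4R$ and $|W_{t+j}|\le s$ for $j=1,\dots,m$. Suppose that $M(s)<1/m$. On that event the last sum in \eqref{sumZ} has modulus at most $4|Q(0)|+1$, so the right-hand side is bounded by $C_K$. But if $\rho^{2m}\ge1/2$, the real or the imaginary part of the left-hand side is normal with variance at least $m$. This is impossible for a sufficiently large $m=m(K)$. Hence $M(s)\ge1/m$, and we take $\Lambda=\max\{C_K,m,s\}$.
\end{proof}

Let $\eta$, $\beta$ and $n_0$ be the constants that Lemma~\ref{Lphase} provides for $c_1$ and $\theta$. We choose further constants in the following order, none of them depending on $Q$:
\begin{itemize}
\item an integer $n\ge n_0$ with $\beta n\ge12\Lambda^2+3$ and $b^{n-1}\le\eta/16$;
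\item a number $0<\gamma\le\Lambda^{-2}$ for which $n\gamma$ is below a small absolute constant, and $\sigma=\gamma/(5n)$;
\item a number $K_1\ge2$ with
\begin{equation}\label{K1}
\gamma K_1>\max\{\Lambda,R\},\qquad\gamma^2K_1\ge4\sigma,\qquad\e^{-\sigma K_1}\le\tfrac14,\qquad2n\e^{-\gamma^2K_1^2/4}\le1-\e^{-\sigma\gamma}.
\end{equation}
\end{itemize}
After that, $\rho$ is taken close enough to one in terms of these constants.

The quantizer enters through the scale
\[
T=\sup\{s>0\colon M(s)\ge\gamma s\}.
\]
It is finite because $M$ is bounded, and $T\ge\Lambda\ge1$ by Lemma~\ref{Lnondeg}. Moreover,
\begin{equation}\label{scale}
M(s)\le\gamma s\quad\text{for }s>T,\qquad M(s)\ge\max\{\gamma T,1/\Lambda\}\quad\text{for }s\ge T .
\end{equation}

\begin{lem}\label{Lfree}
If $s\ge K_1T$, $|x_0|\le s$, $j\le n$ and $|Z_1|,\dots,|Z_j|\le\gamma s$, then
\[
|\zeta_j-\nu^j\zeta_0|+|\xi_j-b^j\xi_0|\le25j\gamma s .
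\]
\end{lem}

\begin{proof}
If the bound holds for $j-1$, then $|W_j|\le\gamma s+2s+25n\gamma s\le3s$. By \eqref{K1} and \eqref{scale}, $|U_j|\le\Lambda+M(3s)\le4\gamma s$. Since $|c|+c'\le5$, the bound for $j$ follows from \eqref{modes}.
\end{proof}

Define
\[
\Gamma=\{x\colon|\zeta|\ge K_1T,\ |\xi|\le\eta|\zeta|/4\},\qquad
F(x)=\begin{cases}\exp\{-\sigma T(|\zeta|-K_1T)\},&x\in\Gamma,\\1,&x\notin\Gamma.\end{cases}
\]
The following lemma compares the costs of leaving and of entering $\Gamma$. Both are measured on the scale $T^2$, and this makes the argument uniform in $Q$.

\begin{lem}\label{Ltrap}
There are constants $K_2(\rho)$ and $K_3$, independent of $Q$, such that $K_2(\rho)\to\infty$ as $\rho\to1$, $K_3$ does not depend on $\rho$, and
\begin{itemize}
\item[(i)] $E_xF(x_n)\le F(x)+\exp\{-K_2(\rho)T^2\}$ for $x\in\Gamma$,
\item[(ii)] $P_x\big(F(x_n)\le1/4\big)\ge\exp\{-K_3T^2\}$ for $|x|\le R$.
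\end{itemize}
\end{lem}

\begin{proof}
(i) Write $\zeta_0=s\e^{i\psi}$ with $s\ge K_1T$, and let $G=\{|Z_j|\le\gamma s\text{ for }j=1,\dots,n\}$. On $G$, Lemma~\ref{Lfree} gives
\[
|W_j/s-\cos(\psi+j\theta)|\le26n\gamma+\eta/4+1-\rho^n\le\eta,\qquad j=1,\dots,n.
\]
It also gives $|\xi_n|\le(3\eta/16+25n\gamma)s$ and $|\zeta_n|\ge(\rho^n-25n\gamma)s$, so that $|\xi_n|\le\eta|\zeta_n|/4$. Consequently
\begin{equation}\label{Fbound}
F(x_n)\le\exp\{-\sigma T(|\zeta_n|-K_1T)\}\qquad\text{on }G ;
\end{equation}
if $|\zeta_n|<K_1T$, this holds because the right-hand side exceeds one.

Put $g_j=-\rho^{n-j}\re(c\,\e^{-i(\psi+j\theta)})$. By \eqref{modes},
\[
|\zeta_n|\ge\re\big(\zeta_n\e^{-i(\psi+n\theta)}\big)=\rho^ns+\sum_{j=1}^ng_jU_j-\sum_{j=1}^ng_jZ_j .
\]
For $\rho$ close to one, Lemma~\ref{Lphase} applies on $G$ with $y_j=W_j/s$ and $\varphi(y)=Q(sy)-Q(0)$. Since $|\sum_jg_j|\le4|c|\le12$ and $s/2\ge T$, we obtain from \eqref{scale} that
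\[
\sum_{j=1}^ng_jU_j\ge\beta nM(s/2)-12\Lambda\ge(\beta n-12\Lambda^2)M(s/2)\ge3\gamma T\qquad\text{on }G .
\]
The variable $\sum_jg_jZ_j$ is centered normal with variance at most $9n$, and $9n\sigma/2\le\gamma$. Hence \eqref{Fbound} yields
\[
E_x[F(x_n)\1_G]\le\exp\{-\sigma T(\rho^ns+2\gamma T-K_1T)\}.
\]
If $(1-\rho^n)s\le\gamma T$, this is at most $\e^{-\sigma\gamma}F(x)$. Otherwise it is at most $\exp\{-K_2(\rho)T^2\}$, where
\[
K_2(\rho)=\sigma\Big(\frac{\gamma\rho^n}{1-\rho^n}-K_1\Big).
\]
Finally, $s^2\ge(K_1^2+K_1Ts)/2$, so \eqref{K1} gives
\[
P(G^c)\le2n\e^{-\gamma^2s^2/2}\le(1-\e^{-\sigma\gamma})\e^{-\sigma Ts}\le(1-\e^{-\sigma\gamma})F(x).
\]
As $F\le1$, assertion (i) follows.

(ii) Let $s=2K_1T$. The event $\{s\le Z_1\le s+1,\ |Z_2|\le1,\dots,|Z_n|\le1\}$ has probability at least $\exp\{-K_3T^2\}$, where $K_3$ depends only on $K_1$ and $n$. On this event $|W_1|\le s+1+2R\le3s$, and hence $|U_1|\le4\gamma s$. Thus $x_1=(cs,c's)+O(\gamma s)$, with an absolute implied constant. We apply Lemma~\ref{Lfree} from time one, with $4s$ in place of $s$, and obtain
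\[
\zeta_n=\nu^{n-1}cs+O(n\gamma s),\qquad\xi_n=b^{n-1}c's+O(n\gamma s).
\]
By our choice of constants, $|\zeta_n|\ge s$ and $|\xi_n|\le\eta s/4$. So $x_n\in\Gamma$ and $F(x_n)\le\e^{-\sigma K_1T^2}\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\rho$ be so close to one that, in addition, $K_2=K_2(\rho)\ge K_3+3$. Put $\ell=\lfloor\e^{K_2T^2}/4\rfloor$. Start the chain at a point with $F\le1/4$, which necessarily lies in $\Gamma$. Observe it every $n$ steps, and stop at the first observation outside $\Gamma$, where $F=1$. By Lemma~\ref{Ltrap}(i) and optional stopping, this happens within $\ell$ observations with probability at most $1/4+\ell\e^{-K_2T^2}\le1/2$.

Now consider the events
\[
\mathcal E_t=\{|x_t|\le R\}\cap\{x_{t+n},x_{t+2n},\dots,x_{t+\ell n}\in\Gamma\}.
\]
By Lemma~\ref{Ltrap}(ii) and the Markov property, $P(\mathcal E_t)\ge\frac12\e^{-K_3T^2}P(|x_t|\le R)$. Since $K_1>R$, the events $\mathcal E_t,\mathcal E_{t+n},\dots,\mathcal E_{t+\ell n}$ are disjoint for every $t$. The upper limit of the Ces\`aro means of $P(\mathcal E_t)$ is therefore at most $1/(\ell+1)\le4\e^{-K_2T^2}$. As $T\ge1$, we conclude that
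\[
\limsup_{m\to\infty}\frac1m\sum_{t=1}^mP(|x_t|\le R)\le8\e^{(K_3-K_2)T^2}\le8\e^{-3}<\frac12 .
\]
This contradicts \eqref{contra}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{P1}}\label{S6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Proposition~\ref{P1}]
We may take $\var(Z_0)=1$. By \eqref{PD}, it is enough to check the hypotheses of Lemma~\ref{Ltransfer}. In this proof $L=\sqrt{6\ln N}$. Take $\mu_0$ and $k$ from Lemma~\ref{Lrec2}, and put $\mu=\min\{\mu_0,1/(20\alpha)\}$. By Lemma~\ref{Llloyd}(ii), $\sup|Q_N-\sat_L|\le\mu L$ for large $N$.

Let $v=\var(X_0)$, and fix an integer $\ell\ge2v/\mu^2$. The correlations of $(X_t)$ tend to zero by the Riemann--Lebesgue lemma. Hence there is a fixed $m$ such that $(t-m,t-p)$ contains $\ell$ blocks of $k$ consecutive integers, with all correlations between different blocks at most $1/\ell$ in modulus. For $t>m$, let $G$ be the event that $|X_s|\le\mu L$ throughout at least one block and that $|Z_s|\le0.9L$ for $t-m<s\le t$.

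If every block contains an index with $|X_s|>\mu L$, then one of $(2k)^\ell$ signed sums $\pm X_{s_1}\pm\dots\pm X_{s_\ell}$, with one index from each block, exceeds $\ell\mu L$. Each of these sums has variance at most $2\ell v$. Therefore
\[
P(G^c)\le(2k)^\ell\e^{-\ell\mu^2L^2/(4v)}+2m\e^{-0.81L^2/2}=O(N^{-2.43}).
\]
Since $|e_t|\le|X_t|+2HL$, H\"older's inequality gives $E[e_t^2\1_{G^c}]\le CL^2P(G^c)^{0.9}=o(N^{-2})$, uniformly in $t$.

On $G$, Lemma~\ref{Lrec2} shows that the loop is $\mu L$-close at some time before $t-p$. At all later times $s\le t$ we obtain inductively that $|W_s|\le0.9L+\alpha\mu L\le0.95L$ and, by Lemma~\ref{Llloyd}(i), that $|e_s|\le1/\alpha\le\mu L$ for large $N$. In particular $|S_t|\le1$, and the same lemma yields
\[
N^2e_t^2\1_G\le C\exp\{(|Z_t|+2)^2/3\}=:V_t .
\]
This variable is integrable. The bound required for $N^2(Z_0-Q_N(Z_0))^2$ follows in the same way, with $\{|Z_0|\le0.9L\}$ in place of $G$.
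\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some auxiliary results}\label{S7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The three lemmas below do not involve the feedback loop. The first is a version of Bennett's integral for a single random variable; compare Bucklew and Wise (1982).

\begin{lem}\label{Lcompand}
Assume {\rm(A1)} and {\rm(A2)}, and let $q_N$ and $q_N^*$ be as in Section~\ref{S2}.
\begin{itemize}
\item[(i)] For large $N$ and $|w|\le L$, we have $|w-q_N(w)|\le CN^{-1}(1+|w|)^\kappa$.
\item[(ii)] Both $N^2d(q_N)$ and $N^2d(q_N^*)$ converge to $\frac1{12}\int f/\lambda^2$.
\item[(iii)] The infimum of $\frac1{12}\int f/\lambda^2$ over admissible $\lambda$ is at most $J(f)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\lambda(w)\ge c_0(1+|w|)^{-\kappa}$, and put $r=CN^{-1}(1+|w|)^\kappa$ with $C=2^\kappa/c_0$. For large $N$ and $|w|\le L$ we have $r\le1+|w|$. So $[w-r,w+r]$ has $\lambda$-mass at least $2rc_0(2+2|w|)^{-\kappa}=2/N$, and it contains one of the $N$ quantiles. Moving this quantile into $[-L,L]$ does not increase its distance from $w$.

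(ii) Fix $R>0$. For large $N$ the two quantizers agree on $[-R,R]$. Uniformly on this interval, adjacent levels near $w$ have distance $(1+o(1))/(N\lambda(w))$. The average squared error between adjacent levels is one twelfth of their squared distance. Hence the functions $N^2(w-q_N(w))^2$ are uniformly bounded on $[-R,R]$, and their integrals over subintervals converge to those of $1/(12\lambda^2)$. Approximating $f$ in $L^1$ by step functions, we see that their integrals against $f\1_{[-R,R]}$ converge as well. By (i), the remaining contribution is, for either quantizer, at most
\[
C\,E\big[(1+|Z_0|)^{2\kappa}\1(|Z_0|>R)\big]+O(N^2L^{-\delta}).
\]
Now let $N\to\infty$ and then $R\to\infty$.

(iii) Let $\lambda_0$ be the probability density proportional to $(1+|w|)^{-\kappa}$. Choose continuous probability densities $g_j$ that converge almost everywhere to $f^{1/3}/\int f^{1/3}$. For $0<u<1$ the densities $\lambda_j=(1-u)g_j+u\lambda_0$, $j\ge1$, are admissible, and $f/\lambda_j^2$ is dominated by the integrable function $f/(u\lambda_0)^2$. Hence $\lim_j\frac1{12}\int f/\lambda_j^2\le(1-u)^{-2}J(f)$. It remains to let $u\to0$.
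\end{proof}

\begin{lem}\label{Lphase}
Let $\re c_1<0$ and let $\theta/\pi$ be irrational. There are $\eta\in(0,1]$, $\beta>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $\psi\in\R$, and let the real numbers $y_j,g_j$ satisfy
\[
|y_j-\cos(\psi+j\theta)|\le\eta,\qquad\big|g_j+\re\big(c_1\e^{-i(\psi+j\theta)}\big)\big|\le\eta,\qquad j=1,\dots,n .
\]
Then every non-decreasing function $\varphi$ with finitely many values and $\varphi(0)=0$ satisfies
\[
\sum_{j=1}^ng_j\varphi(y_j)\ge\beta n\big(\varphi(1/2)-\varphi(-1/2)\big).
\]
\end{lem}

\begin{proof}
The function $\varphi$ is a non-negative linear combination of functions $\1_{\mathcal I}(y)$ and $-\1_{\mathcal I}(-y)$, where $\mathcal I\subset(0,\infty)$ is a half-line with left endpoint $\tau\ge0$. Replacing $(\psi,y_j,g_j)$ by $(\psi+\pi,-y_j,-g_j)$ reduces the second type to the first. So let $\varphi=\1_{\mathcal I}$.

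Put $g(u)=-\re(c_1\e^{-iu})$. Since $g(0)>0$, there is $\tau_1\in(1/2,1)$ such that, for all small $\eta$, $\cos u\ge\tau_1-\eta$ implies $g(u)\ge\eta$. If $\tau\ge\tau_1$, all terms on the left of the claimed inequality are non-negative, and the right-hand side is zero.

Now let $\tau<\tau_1$. The points $\psi+j\theta$ are equidistributed modulo $2\pi$, uniformly in $\psi$, and the functions $g(u)\1(\cos u>\tau)$ have uniformly bounded variation. Hence, uniformly in $\psi$ and $\tau$,
\[
\frac1n\sum_{j=1}^ng(\psi+j\theta)\1\big(\cos(\psi+j\theta)>\tau\big)\longrightarrow\frac{g(0)}\pi\sqrt{1-\tau^2}\ge\frac{g(0)}\pi\sqrt{1-\tau_1^2}=:2\beta .
\]
This average differs from $n^{-1}\sum_jg_j\1_{\mathcal I}(y_j)$ by at most $\eta$ plus $|c_1|$ times the proportion of indices with $|\cos(\psi+j\theta)-\tau|\le\eta$. That proportion is $O(\sqrt\eta)+o(1)$, again uniformly. For small $\eta$ and large $n_0$ the difference is at most $\beta$, which proves the claim.
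\end{proof}

Estimates like those in the last lemma are known. The method of inserting and deleting a level is taken from Graf, Luschgy and Pag\`es (2008), and the range of optimal quantizers was studied by Pag\`es and Sagna (2012). We include a proof of the form we need.

\begin{lem}\label{Llloyd}
Let $Q_N$ be the $N$-level Lloyd--Max quantizer of a standard normal variable $Z$, and let $L=\sqrt{6\ln N}$.
\begin{itemize}
\item[(i)] For fixed $u<1$, large $N$ and $|w|\le uL$, we have $|w-Q_N(w)|\le CN^{-1}\exp\{(|w|+1)^2/6\}$. This bound tends to zero uniformly in these $w$.
\item[(ii)] $\sup_w|Q_N(w)-\sat_L(w)|=o(L)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $d_N=d(Q_N)$, and let $c,C$ denote positive absolute constants. If $w$ has distance at least $r\in(0,1]$ from a set of levels, then inserting $w$ lowers the squared error by at least $r^2/3$ on $[w-r/3,w+r/3]$. The distortion therefore drops by at least
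\begin{equation}\label{gain}
cr^3\exp\{-(|w|+1)^2/2\}.
\end{equation}
Any $N-1$ levels leave a point of $[0,1]$ at distance at least $1/(2N)$ from all of them. Hence $d_{N-1}-d_N\ge cN^{-3}$.

If $Q_N$ has $k$ levels in $[-1,1]$, they cut this interval into at most $k+1$ pieces, and convexity gives $d_N\ge c(k+1)^{-2}$. By \eqref{PD}, $k\ge cN$ for large $N$. So three consecutive levels lie in an interval of length $C/N$. Deleting the middle one shows that $d_{N-1}-d_N\le CN^{-3}$.

Inserting a level into $Q_N$ gains at most $d_N-d_{N+1}\le CN^{-3}$. By \eqref{gain},
\[
\min\{|w-Q_N(w)|,1\}\le CN^{-1}\exp\{(|w|+1)^2/6\}.
\]
For $|w|\le uL$ the right-hand side is at most $N^{u^2-1+o(1)}$, and (i) follows.

Since $u<1$ is arbitrary, every point of $[-L,L]$ lies within $o(L)$ of a level. For (ii) it remains to bound the extreme levels. Let $\tau$ be the midpoint of the two largest levels, which are positive for large $N$. Deleting the largest level costs at most $E[Z^2\1(Z>\tau)]$ and at least $d_{N-1}-d_N\ge cN^{-3}$. Thus $\tau\le(1+o(1))L$. By optimality, the largest level equals $E[Z\mid Z>\tau]\le\tau+1$. The smallest level is treated in the same way.
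\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{References}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bennett, W.R. (1948). Spectra of quantized signals. \emph{Bell Syst. Tech. J.} \textbf{27}, 446--472.

Bucklew, J.A. and Wise, G.L. (1982). Multidimensional asymptotic quantization theory with $r$th power distortion measures. \emph{IEEE Trans. Inform. Theory} \textbf{28}, 239--247.

Doukhan, P. and Neumann, M.H. (2019). Absolute regularity of semi-contractive GARCH-type processes. \emph{J. Appl. Probab.} \textbf{56}, 91--115.

Ebert, P.M., Mazo, J.E. and Taylor, M.G. (1969). Overflow oscillations in digital filters. \emph{Bell Syst. Tech. J.} \textbf{48}, 2999--3020.

Farvardin, N. and Modestino, J.W. (1985). Rate-distortion performance of DPCM schemes for autoregressive sources. \emph{IEEE Trans. Inform. Theory} \textbf{31}, 402--418.

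Fuller, A.T. (1969). In-the-large stability of relay and saturating control systems with linear controllers. \emph{Internat. J. Control} \textbf{10}, 457--480.

Gersho, A. (1972). Stochastic stability of delta modulation. \emph{Bell Syst. Tech. J.} \textbf{51}, 821--841.

Gersho, A. and Gray, R.M. (1992). \emph{Vector Quantization and Signal Compression}. Kluwer.

Graf, S. and Luschgy, H. (2000). \emph{Foundations of Quantization for Probability Distributions}. Lecture Notes in Math. \textbf{1730}. Springer.

Graf, S., Luschgy, H. and Pag\`es, G. (2008). Distortion mismatch in the quantization of probability measures. \emph{ESAIM Probab. Stat.} \textbf{12}, 127--153.

Gray, R.M. and Neuhoff, D.L. (1998). Quantization. \emph{IEEE Trans. Inform. Theory} \textbf{44}, 2325--2383.

Jayant, N.S. and Noll, P. (1984). \emph{Digital Coding of Waveforms}. Prentice-Hall.

Kieffer, J.C. (1982). Stochastic stability for feedback quantization schemes. \emph{IEEE Trans. Inform. Theory} \textbf{28}, 248--254.

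Leucht, A. and Neumann, M.H. (2023). A log-linear model for non-stationary time series of counts. arXiv:2307.01315.

Linder, T. and Zamir, R. (2006). Causal coding of stationary sources and individual sequences with high resolution. \emph{IEEE Trans. Inform. Theory} \textbf{52}, 662--680.

Lindvall, T. (1992). \emph{Lectures on the Coupling Method}. Wiley.

McDonald, R.A. (1966). Signal-to-noise and idle channel performance of differential pulse code modulation systems. \emph{Bell Syst. Tech. J.} \textbf{45}, 1123--1151.

Mitra, D. (1978). Large amplitude, self-sustained oscillations in difference equations that describe digital filter sections using saturation arithmetic. \emph{IEEE Trans. Acoust. Speech Signal Process.}

Nair, G.N. and Evans, R.J. (2004). Stabilizability of stochastic linear systems with finite feedback data rates. \emph{SIAM J. Control Optim.} \textbf{43}, 413--436.

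Naraghi-Pour, M. and Neuhoff, D.L. (1990). Convergence of the projection method for an autoregressive process and a matched DPCM code. \emph{IEEE Trans. Inform. Theory} \textbf{36}, 1255--1264.

O'Neal, J.B. (1966). Predictive quantizing systems (differential pulse code modulation) for the transmission of television signals. \emph{Bell Syst. Tech. J.} \textbf{45}, 689--721.

Ordentlich, O. and Erez, U. (2015). Performance analysis and optimal filter design for sigma-delta modulation via duality with DPCM. arXiv:1501.01829.

O'Shea, R.P. and Younis, M.I. (1967). A frequency-time domain stability criterion for sampled-data systems. \emph{IEEE Trans. Automat. Control} \textbf{12}, 719--724.

Pag\`es, G. and Sagna, A. (2012). Asymptotics of the maximal radius of an $L^r$-optimal sequence of quantizers. \emph{Bernoulli} \textbf{18}, 360--389.

Panter, P.F. and Dite, W. (1951). Quantization distortion in pulse-count modulation with nonuniform spacing of levels. \emph{Proc. IRE} \textbf{39}, 44--48.

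Taralova, I. and Fournier-Prunaret, D. (2002). Dynamical study of a second order DPCM transmission system modeled by a piece-wise linear function. \emph{IEEE Trans. Circuits Syst. I} \textbf{49}; arXiv:0903.5189.

Zames, G. and Falb, P.L. (1968). Stability conditions for systems with monotone and slope-restricted nonlinearities. \emph{SIAM J. Control} \textbf{6}, 89--108.

Zamir, R., Kochman, Y. and Erez, U. (2008). Achieving the Gaussian rate-distortion function by prediction. \emph{IEEE Trans. Inform. Theory} \textbf{54}, 3354--3364.

\endgroup
\end{document}
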